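\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumprim}{\sideset{}{^*}\sum_{\chi\,(q)}}

\title{Long Dirichlet polynomials with modular coefficients, without the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Generalized Lindel\"of Hypothesis, Conrey and Fazzari evaluated the twisted average, over cusp forms of weight about $K$, of a product of $r$ modular $L$-functions truncated at length $X\le K^{4-\eps}$. We prove their theorem unconditionally for $r\le 8$. For every $r$, using the recently announced zero-free half-plane for Dirichlet $L$-functions, we obtain their formula with a power saving for $X\le K^{40/11-\eps}$ and with a logarithmic saving for $X\le K^{72/19-\eps}$. We also show that their error term, if valid for all $r$, implies the Lindel\"of hypothesis in the conductor aspect.
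\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Much of our knowledge of central values of modular $L$-functions comes from their moments. The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts the average of $\prod_{\alpha\in A}L_f(\frac12+\alpha)$, for a set $A$ of $r$ small shifts, as a sum over the subsets $V\subset A$. The terms with $|V|=\ell$ are called $\ell$-swaps. In the picture of Conrey and Keating \cite{CK}, they enter one after another as the Dirichlet series of the product is truncated at greater lengths, and the twisted 1-swaps are the pieces from which the others are built. For forms of level one and weight about $K$, the 1-swaps enter at length $K^2$ and the 2-swaps at length $K^4$.

Let $H_k$ be the Hecke basis of level one and weight $k$, with normalized eigenvalues $\lambda_f(n)$, and let $\sum^h$ denote the harmonic average, normalized as in \eqref{petersson}. Fix real functions $\psi\in C_c^\infty(0,1)$ and $h\in C_c^\infty(0,\infty)$ with $H=\int h\ne0$, and put
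\[
\langle g(k)\rangle=\frac4{HK}\sum_{k\equiv0\,(4)}h\Big(\frac{k-1}K\Big)g(k).
\]
Throughout, $K$ is large, $X\ge1$, $l\in\mathbb N$, and $A=\{\alpha_1,\dots,\alpha_r\}$ with $\alpha_i\ll1/\log K$. We study
\[
M_A(l,X)=\bigg\langle\sideset{}{^h}\sum_{f\in H_k}\lambda_f(l)\sum_{n_1,\dots,n_r}\psi\Big(\frac{n_1\cdots n_r}X\Big)\prod_{i=1}^r\frac{\lambda_f(n_i)}{n_i^{1/2+\alpha_i}}\bigg\rangle .
\]
The 0-swap and 1-swap terms of the recipe add up to
\[
R_A(l,X)=\frac1{2\pi i}\int_{(\eps)}\tilde\psi(z)X^z\sum_{\substack{V\subset A\\|V|\le1}}\Big\langle\Big(\frac k{4\pi}\Big)^{-2\sum_{\alpha\in V}(\alpha+z)}\Big\rangle G_{(A_z\smallsetminus V_z)\cup V_z^-}(l)\,dz .
\]
Here a tilde denotes the Mellin transform, $V_z=\{v+z:v\in V\}$, $V_z^-=-V_z$, and $G_A(l)$ is the series \eqref{G}, written $G_A(\frac12;l)$ in \cite{CF}. Repeated shifts are allowed by continuity. Set
\[
E_A(l,X)=M_A(l,X)-R_A(l,X).
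\]
Under the Generalized Lindel\"of Hypothesis for Dirichlet $L$-functions (GLH), Conrey and Fazzari \cite[Theorem 1.1]{CF} proved that for every $\eps>0$
\begin{equation}\label{CFbound}
E_A(l,X)\ll K^\eps\frac{\sqrt{Xl}}{K^2}\qquad(Xl\le K^{4-\eps}).
\end{equation}
The main terms carry a factor of about $l^{-1/2}$, so \eqref{CFbound} saves a power of $K$ over them when $X^{1/2}l\le K^{2-\eps}$. The analogous theorems for unitary and symplectic families \cite{BT,CR} also assume GLH. Our aim is to do without it.

\begin{thm}\label{thm1}
For $r\le8$, the estimate \eqref{CFbound} holds unconditionally.
\end{thm}

For large $r$ we shall use the quasi-Riemann hypothesis, in the form
\begin{equation}\label{QRH}
L(s,\chi)\neq0\quad\text{for }\Re s>\tfrac78\text{ and all Dirichlet characters }\chi .
\end{equation}
This is the main theorem of \cite{OAI}. Since that work is a preprint, we list \eqref{QRH} in every theorem that depends on it.

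\begin{thm}\label{thm2}
Let $r\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(i)] Let $\theta=\max(\frac{11}{20},1-\frac6r)$. Unconditionally, there is $c>0$ such that $E_A(l,X)\ll l^{-1/2}K^{-c}$ whenever $X^\theta l\le K^{2-\eps}$.
\item[(ii)] Given \eqref{QRH}, one may take $\theta=\frac{11}{20}$ for all $r$. More precisely,
\[
E_A(l,X)\ll\frac{K^\eps}{\sqrt l}\Big(\frac{X^{11/20}l}{K^2}\Big)^{5/18}\qquad(X^{11/20}l\le K^2).
\]
\end{enumerate}
\end{thm}

Our main result for general $r$ passes the limit of the zero-density argument behind Theorem \ref{thm2}.

\begin{thm}\label{thm3}
Let $r\ge2$, $D=\binom r2$ and $\eps>0$. Given \eqref{QRH}, we have
\[
E_A(l,X)\ll l^{-1/2+\eps}(\log K)^{D-2+\eps}\qquad(X^{19/36}l\le K^{2-\eps}).
\]
\end{thm}

For $l=1$, zero shifts, $r\ge3$ and $\tilde\psi(0)\ne0$, the 0-swap and the 1-swap terms both have degree $D-1$ in $\log X$ and $\log K$ (Remark \ref{size}). Theorem \ref{thm3} therefore detects the 1-swaps of every such moment up to length $K^{72/19-\eps}$, where $72/19=3.789\ldots$.

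For $r\ge9$ we do not reach the lengths between $K^{72/19}$ and $K^4$. The obstacle is a product of nine character sums of equal length. Given \eqref{QRH}, the density hypothesis would close the gap (Remark \ref{DH}). On the other hand, removing GLH from \eqref{CFbound} for all $r$, with the error term unchanged, would prove GLH in the conductor aspect.

\begin{thm}\label{thm4}
Suppose that for some $r$ the estimate \eqref{CFbound} holds with zero shifts, for all $\psi$, $h$ and $\eps$. Then for each fixed $s_0$ with $\Re s_0>\frac12$ we have $L(s_0,\chi)\ll q^{2/r+\eps}$ for all primitive characters $\chi$ of conductor $q>1$.
\end{thm}

Already for $r=13$ this exponent is smaller than the Weyl exponent $\frac16$.

Our opening steps are those of \cite{CF}. Using zero-density theorems or mean values of Dirichlet polynomials after a trace formula, in place of a hypothesis on Dirichlet $L$-functions, is an idea found in work on low-lying zeros \cite{DFS,CDFMS}. The exponent $\frac{19}{36}$ comes from a character analogue of a three-factor estimate of Baker, Harman and Pintz (see \cite[Chapter 7]{Ha}). Matom\"aki and Ter\"av\"ainen \cite{MT} likewise use small prime factors to pass a zero-density barrier, at the price of a logarithmic saving. What gives the saving here is the cancellation among the characters induced by a single non-real primitive character, combined with the large sieve for sifted sequences.

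The paper is arranged as follows. In Section \ref{S2} we compute an Euler product attached to each primitive character. In Section \ref{S3} we express the Kloosterman part of Petersson's formula through these products. Sections \ref{S4} and \ref{S5} bound the contribution of the non-trivial characters. Section \ref{S6} shows that the trivial character gives the 1-swaps, which completes the proofs of Theorems \ref{thm1}--\ref{thm3}. Theorem \ref{thm4} is proved in Section \ref{S7}.

The letter $\eta$ denotes a small fixed positive number, chosen after all other constants. Implied constants may depend on $r,\psi,h,\eps,\eta$ and on the bound for the shifts, except that those in exponents $O(\eta)$ do not depend on $\eta$. A star restricts a sum to primitive characters, and $\mathfrak g(\chi)$ is the Gauss sum. We write
\[
L_A(s,\chi)=\prod_{\alpha\in A}L(s+\alpha,\chi)=\sum_m\frac{\tau_A(m)\chi(m)}{m^{s}}.
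\]

\section{Products of modular coefficients}\label{S2}

Let $U_j=\sin((j+1)\phi)/\sin\phi$. These functions are orthonormal for the measure $d\mu_{ST}=\frac2\pi\sin^2\phi\,d\phi$ on $[0,\pi]$. They satisfy $U_jU_\nu=\sum_{0\le a\le\min(j,\nu)}U_{j+\nu-2a}$, as do the numbers $\lambda_f(p^j)$. Hence $\prod_i\lambda_f(n_i)=\sum_mc(\mathbf n;m)\lambda_f(m)$, where
\[
c(\mathbf n;m)=\prod_p\int U_{\ord_p(m)}\prod_iU_{\ord_p(n_i)}\,d\mu_{ST}.
\]
These coefficients are non-negative, they vanish unless $n_1\cdots n_r/m$ is the square of an integer, and $\sum_mc(\mathbf n;m)\le\prod_i\tau(n_i)$. Put
\[
C(x)=\sum_{j\ge0}U_jx^j=\frac1{1-U_1x+x^2},\qquad I_\nu(\mathbf x)=\int U_\nu\prod_iC(x_i)\,d\mu_{ST}.
\]
We define
\begin{equation}\label{G}
G_A(l)=\sum_{\mathbf n}\frac{c(\mathbf n;l)}{\prod_in_i^{1/2+\alpha_i}}=\prod_pI_{\ord_p(l)}\big(p^{-1/2-\alpha_1},\dots,p^{-1/2-\alpha_r}\big),
\end{equation}
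continued meromorphically in the shifts.

Let $x=\max|x_i|\le\frac45$, and let $e_1,e_2$ be the first two elementary symmetric functions of $\mathbf x$. The properties of $c(\mathbf n;m)$ give
\begin{equation}\label{Ibounds}
I_0=1+e_2+O(x^4),\qquad I_1=e_1+O(x^3),\qquad I_j\ll(j+1)^{2r}x^j.
\end{equation}
Adjoining one more variable $y$, we have
\begin{equation}\label{extra}
I_\nu(\mathbf x,y)=\sum_{j\ge0}I_j(\mathbf x)t_{j,\nu}(y),\qquad t_{j,\nu}(y)=\sum_{0\le a\le\min(j,\nu)}y^{j+\nu-2a}.
\end{equation}
Since $x^j|y|^{j+\nu-2a}=(x|y|)^{j-a}x^a|y|^{\nu-a}$, this formula continues $I_\nu(\mathbf x,y)$ to $x|y|\le\frac45$, with
\begin{equation}\label{extrabound}
I_\nu(\mathbf x,y)\ll(\nu+1)^{O(1)}\max(x,|y|)^\nu .
\end{equation}

For a primitive character $\chi$ modulo $q\ge1$ put
\[
g_\chi(m,d)=\sum_{a\mid(m,d)}a\,\bar\chi(m/a)\mu(d/a)\chi(d/a),
\]
and, for $\Re z\ge3$ and $0\le\Re w<\frac12$,
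\[
\mathcal F_\chi(z,w)=\sum_{m,d\ge1}\frac{G_{A_z}(m)}{(ml)^w}\,d^{2w-1}\frac{\varphi(q)}{\varphi(qd)}\,g_\chi(m,d)g_\chi(l,d).
\]
The series converges absolutely, because $|g_\chi(m,d)|\le\sum_{a\mid m}a$.

\begin{lemma}\label{local}
Let $\nu=\ord_p(l)$, $x_i=p^{-1/2-z-\alpha_i}$ and $y=\bar\chi(p)p^{-w}$. Then $\mathcal F_\chi=\prod_p\mathcal F_p$, where $\mathcal F_p=I_\nu(\mathbf x)$ if $p\mid q$, and
\begin{equation}\label{Fp}
\mathcal F_p=\Big(1-\frac1{py^2}\Big)I_\nu(\mathbf x,y)+\frac{I_\nu(\mathbf x)}{(p-1)y^2}\qquad\text{if }p\nmid q.
\end{equation}
\end{lemma}

\begin{proof}
The summand factors over the primes. If $p\mid q$, then $g_\chi(p^j,p^a)$ is $p^a$ for $j=a$ and $0$ otherwise. Only the term $m=d=p^\nu$ survives, and it equals $I_\nu(\mathbf x)$.

If $p\nmid q$, then $g_\chi(p^j,p^a)=\chi(p)^{a-j}c_{p^a}(p^j)$, where $c_d(m)$ is the Ramanujan sum. Thus
\[
\mathcal F_p=\sum_{j\ge0}I_j(\mathbf x)\sum_{a\ge0}y^{j+\nu-2a}\frac{c_{p^a}(p^j)c_{p^a}(p^\nu)}{p^a\varphi(p^a)}.
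\]
The last fraction is $1$ for $a=0$ and $1-\frac1p$ for $1\le a\le\min(j,\nu)$. It is $-\frac1p+\frac{\mathbf 1_{j=\nu}}{p-1}$ for $a=\min(j,\nu)+1$, and $0$ for larger $a$. So the inner sum equals $(1-\frac1{py^2})t_{j,\nu}(y)+\frac{\mathbf 1_{j=\nu}}{(p-1)y^2}$, and \eqref{Fp} follows from \eqref{extra}.
\end{proof}

\begin{lemma}\label{cont}
Write $s=z+w-\frac12$ and $\mathcal F_\chi=l^{-w}L_A(1+s,\bar\chi)\mathcal B_\chi(z,w)$. The following hold uniformly in $\chi$.
\begin{enumerate}
\item[(i)] The function $\mathcal B_\chi$ is holomorphic and $O(l^\eta)$ in the region
\[
\Re z\ge\eta,\qquad\Re(z+w)\ge\eta,\qquad\Re w\le\tfrac12-\eta .
\]
\item[(ii)] For $|\Re z|,|\Re s|\le\frac1{100}$ we have
\[
\mathcal B_\chi=\prod_{i<j}\zeta(1+2z+\alpha_i+\alpha_j)\cdot\frac{L(1+2z-2s,\chi^2)}{L_A(1+2z-s,\chi)}\,\mathcal C_\chi(z,w),
\]
where $\chi^2$ is taken modulo $q$, and $\mathcal C_\chi$ is holomorphic and $\ll l^{\eta+O(|\Re z|+|\Re s|)}$.
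\end{enumerate}
\end{lemma}

\begin{proof}
For $p\nmid ql$, formula \eqref{Fp} reads
\[
\mathcal F_p=I_0(\mathbf x)\Big(1+\frac1{p(p-1)y^2}\Big)+\Big(1-\frac1{py^2}\Big)\sum_{j\ge1}I_j(\mathbf x)y^j .
\]
In the region (i), both $x$ and $x|y|$ are at most $p^{-(1+\eta)/2}$, and $|y|\ge p^{-1/2+\eta}$. By \eqref{Ibounds} we get $\mathcal F_p=1+e_1y+O(p^{-1-\eta})$. This also holds for $p\mid q$, $p\nmid l$, where $y=0$. For $p\mid l$, \eqref{Ibounds} and \eqref{extrabound} give $p^{\nu w}\mathcal F_p\ll(\nu+1)^{O(1)}$. This proves (i).

In the region (ii) we have $x\le p^{-0.48}$ and $0.48\le\Re w\le0.52$. For $p\nmid ql$ we then find
\[
\mathcal F_p=1+e_1y+e_2+\frac1{p^2y^2}-\frac{e_1}{py}+O(p^{-3/2}),
\]
and for $p\mid q$, $p\nmid l$ we find $\mathcal F_p=1+e_2+O(p^{-3/2})$. The four non-constant terms match, in order, $L_A(1+s,\bar\chi)$, the zeta factors, the numerator and the denominator. For $p\mid l$ we have $p^{\nu w}\mathcal F_p\ll(\nu+1)^{O(1)}p^{\nu O(|\Re z|+|\Re s|+1/\log K)}$, again by \eqref{Ibounds} and \eqref{extrabound}.
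\end{proof}

\section{The trace formula for a long Dirichlet polynomial}\label{S3}

We may assume that $Xl\le K^{4-\eps}$, since this follows from the hypotheses of each of Theorems \ref{thm1}--\ref{thm3} when $\eps$ is small. The Dirichlet polynomial in $M_A(l,X)$ equals $\sum_{m\le X}b(m)\lambda_f(m)$, where
\begin{equation}\label{b}
b(m)=\sum_{\mathbf n}\psi\Big(\frac{n_1\cdots n_r}X\Big)\frac{c(\mathbf n;m)}{\prod_in_i^{1/2+\alpha_i}}=\frac1{2\pi i}\int_{(3)}\tilde\psi(z)X^zG_{A_z}(m)\,dz .
\end{equation}
Note that $\sum_m|b(m)|\ll K^\eta X^{1/2}$. For $4\mid k$, Petersson's formula is
\begin{equation}\label{petersson}
\sideset{}{^h}\sum_{f\in H_k}\lambda_f(m)\lambda_f(l)=\mathbf 1_{m=l}+2\pi\sum_{c\ge1}\frac{S(m,l;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{ml}}c\Big).
\end{equation}
By \cite[Proposition 8.1 and Corollary 8.2]{ILS}, for every fixed $J>0$,
\[
4\sum_{k\equiv0\,(4)}h\Big(\frac{k-1}K\Big)J_{k-1}(x)=h\Big(\frac xK\Big)+O\Big(\frac x{K^3}+\frac K{\sqrt x}\Big(\frac x{K^2}\Big)^J\Big).
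\]
In our range $x\ll K^{2-\eps/2}$, so the error is $O(x/K^3)$. Weil's bound gives $\sum_c|S(m,l;c)|c^{-2}\ll l^\eta$. Therefore
\begin{equation}\label{afterP}
M_A(l,X)=\langle1\rangle b(l)+\KK+O\big(K^{O(\eta)}X\sqrt l/K^4\big),
\end{equation}
where
\begin{equation}\label{KK}
\KK=\frac{2\pi}{HK}\sum_mb(m)\sum_c\frac{S(m,l;c)}c\,h\Big(\frac{4\pi\sqrt{ml}}{cK}\Big).
\end{equation}
By \eqref{b}, the term $\langle1\rangle b(l)$ is exactly the 0-swap term.

Let $\chi$ be primitive modulo $q$ and let $c=qd$. Removing the condition $(a,d)=1$ by M\"obius inversion gives
\begin{equation}\label{gauss}
\sum_{\substack{a\,(c)\\(a,c)=1}}\chi(a)e(am/c)=\mathfrak g(\chi)g_\chi(m,d).
\end{equation}
Orthogonality of the characters modulo $c$ now shows that, for all $m$ and $l$,
\[
S(m,l;c)=\sum_{qd=c}\ \sumprim\frac{\mathfrak g(\chi)^2}{\varphi(c)}g_\chi(m,d)g_\chi(l,d).
\]
Inserting this in \eqref{KK}, we write $\KK=\sum_q\sum_\chi^*\KK_\chi$, where $\KK_\chi$ includes the sum over $d$. Put
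\[
Y_q=\frac1l\Big(\frac{qK}{4\pi}\Big)^2 .
\]
The weight in \eqref{KK} is $h(d^{-1}\sqrt{m/Y_q})$. Hence $\KK_\chi=0$ unless $Y_q\ll X$, which we assume from now on. In particular $q\le K$. Mellin inversion gives
\begin{multline}\label{Kchi}
\KK_\chi=\frac{\mathfrak g(\chi)^2}{H\varphi(q)\sqrt l}\frac1{(2\pi i)^2}\int_{(3)}\int_{(1/4)}\tilde\psi(z)\tilde h(2w)X^zY_q^{w-1/2}\\
\times L_A(\tfrac12+z+w,\bar\chi)\mathcal B_\chi(z,w)\,dw\,dz .
\end{multline}
The transforms $\tilde\psi$ and $\tilde h$ are entire and decay rapidly in vertical strips. So for $q>1$ the contours may be moved freely within the region of Lemma \ref{cont}(i).

In Section \ref{S6} we show that the term $\KK_1$ with $q=1$ equals the sum of the 1-swap terms, up to $O(K^{O(\eta)}\sqrt{Xl}/K^2)$. With \eqref{afterP} this yields, unconditionally and for all $r$,
\begin{equation}\label{reduction}
E_A(l,X)=\sum_{q>1}\ \sumprim\KK_\chi+O\Big(K^{O(\eta)}\frac{\sqrt{Xl}}{K^2}\Big).
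\end{equation}
The error here is admissible in Theorems \ref{thm1}--\ref{thm3}, so it remains to bound the sum.

\section{The Kloosterman part: power savings}\label{S4}

\subsection{Proof of Theorem \ref{thm1}}
Move the contours in \eqref{Kchi} to $\Re z=\frac12+\eta$ and $\Re w=-\frac12$. This gives
\begin{equation}\label{shifted}
\KK_\chi\ll K^{O(\eta)}\frac{\sqrt{Xl}}{q^2K^2}\int_{\mathbb R}\frac{|L_A(\frac12+\eta+it,\bar\chi)|}{(1+|t|)^{10}}\,dt .
\end{equation}
The approximate functional equation and the large sieve give the classical bound
\[
\sum_{q\le Q}\ \sumprim|L(\sigma+it,\chi)|^8\ll\big(Q(1+|t|)\big)^{2+\eta}\qquad(\tfrac12\le\sigma\le\tfrac34);
\]
see \cite[Theorem 7.34]{IK} for $\sigma=\frac12$, the proof being the same in the strip. For $r\le8$, apply this with H\"older's inequality on dyadic ranges of $q$. The sum of \eqref{shifted} over all characters is then $\ll K^{O(\eta)}\sqrt{Xl}/K^2$. \qed

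\subsection{Proof of Theorem \ref{thm2}}
Let $N(\sigma,T,\chi)$ count the zeros of $L(s,\chi)$ with $\Re s\ge\sigma$ and $|\Im s|\le T$. Let $\frac12\le\theta<1$. We call a set $\mathcal X$ of non-trivial primitive characters \emph{$\theta$-admissible} if, for every $\eta>0$,
\begin{equation}\label{admissible}
\sum_{\chi\in\mathcal X,\ q\le Q}N(\sigma,T,\chi)\ll Q^{\frac{2(1-\sigma)}{1-\theta}+\eta}\,T^{O(1)}\qquad(\tfrac12\le\sigma\le1,\ T\ge2).
\end{equation}
We use two theorems of Heath-Brown.
\begin{itemize}
\item For the set of all these characters, the left side is $\ll(Q^2T^{6/5})^{\frac{20}9(1-\sigma)+\eta}$ by \cite{HB1}. This set is therefore $\frac{11}{20}$-admissible.
\item For the real characters, it is $\ll(QT)^\eta Q^{\frac{3-3\sigma}{2-\sigma}}T^{\frac{3-2\sigma}{2-\sigma}}$ by \cite[Theorem 3]{HB2}. They therefore form a $\frac12$-admissible set.
\end{itemize}

\begin{lemma}\label{density}
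Let $\mathcal X$ be $\theta$-admissible and let $\Delta=X^\theta l/K^2\le1$. Let $\beta_\chi$ be the maximum of $\frac12$ and the real parts of the zeros of $L(s,\chi)$ with $|\Im s|\le K^\eta$. Then, for $\frac12\le\beta\le1$,
\[
\sum_{\chi\in\mathcal X,\ \beta_\chi\le\beta}|\KK_\chi|\ll K^{O(\eta)}l^{-1/2}\Delta^{\frac{1-\beta}{1-\theta}}.
\]
\end{lemma}

\begin{proof}
Consider $Q<q\le2Q$ and put $Y=Y_Q\ll X$. Then
\begin{equation}\label{QY}
Q^2\asymp Yl/K^2\ll Y^{1-\theta}\Delta .
\end{equation}
Littlewood's argument (the Borel--Carath\'eodory and three circles theorems) gives $L(\sigma+it,\bar\chi)\ll K^\eta$ for $\sigma\ge\beta_\chi+\eta/2$ and $|t|\le K^\eta/2$. Move the contours in \eqref{Kchi} to $\Re z=2\eta$ and $\Re w=\beta_\chi-\frac12-\eta$. Larger heights are negligible, so
\[
\KK_\chi\ll K^{O(\eta)}l^{-1/2}Y^{\beta_\chi-1}.
\]
By \eqref{admissible} and \eqref{QY}, the number of our characters with $\beta_\chi\ge\sigma$ is $\ll K^{O(\eta)}(Y\Delta^{1/(1-\theta)})^{1-\sigma}$. For $\sigma=\frac12$ this follows instead from the trivial count $O(Q^2)$. Dividing $[\frac12,\beta]$ into intervals of length at most $\eta$ and summing over dyadic $Q$ proves the lemma.
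\end{proof}

Part (ii) of the theorem is the case $\theta=\frac{11}{20}$, $\beta=\frac78$.

For part (i), apply the lemma with $\theta=\frac{11}{20}$ and $\beta=1-c_1$, where $c_1>0$ is small. This gives a power saving for all but $O(K^{O(c_1+\eta)})$ characters. For the exceptions, move to $\Re z=\eta$, $\Re w=0$ and use the Weyl bound $L(\sigma+it,\chi)\ll(q(1+|t|))^{1/6+\eta}$, valid for $\sigma\ge\frac12$ by \cite{PY}. As in \eqref{QY}, the hypothesis of (i) gives $q^2\ll Y_q^{6/r}K^{-\eps}$. So each exception contributes
\[
\ll K^{O(\eta)}l^{-1/2}q^{r/6}Y_q^{-1/2}\ll l^{-1/2}K^{-r\eps/12+O(\eta)}.
\]
Taking $c_1$ small in terms of $\eps$, and then $\eta$ small, finishes the proof. \qed

\begin{re}\label{DH}
The density hypothesis implies that the set of all non-trivial primitive characters is $\frac12$-admissible. With \eqref{QRH}, Lemma \ref{density} would then give a power saving for every $r$ throughout the range $X^{1/2}l\le K^{2-\eps}$.
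\end{re}

\section{The Kloosterman part: a logarithmic saving}\label{S5}

In this section we use \eqref{QRH} and assume that $X^{19/36}l\le K^{2-\eps}$, with $\eps\le\frac1{27}$. By Lemma \ref{density} with $\theta=\frac12$, the real characters contribute $\ll l^{-1/2}K^{-\eps/5}$ to \eqref{reduction}. We need only treat the others. Put
\[
\LL=\log K,\qquad\delta=\frac1{\log\LL},\qquad\kappa=\frac\eps{6r+9},
\]
and write $F\lesssim G$ for $F\ll(\log\LL)^{O(1)}G$. Fix a smooth $\Phi\ge0$, supported in $[\frac12,2]$, such that $\sum_N\Phi(x/N)=1$ for $x\ge1$, where $N$ runs over $1,2,4,\dots$.

\subsection{The weight attached to a non-real character}

\begin{lemma}\label{euler}
Let $\chi$ be non-principal modulo $q\le K^2$, and let $2\le P\le\infty$ and $\sigma\ge1-10\delta$. Then
\[
\Big|\prod_{p\le P}(1-\chi(p)p^{-\sigma-it})\Big|^{\pm1}\lesssim1+|t| .
\]
\end{lemma}

\begin{proof}
By \eqref{QRH} we have $L'/L(s,\chi)\ll\log(q(|s|+2))$ for $\Re s\ge0.89$. With $\Lambda=\log(K(|t|+2))$, Perron's formula gives $\sum_{p\le x}\chi(p)p^{-it}\ll x^{9/10}\Lambda^2$. So the primes $p>\Lambda^{40}$ contribute $O(1)$ to the logarithm of the product. The other primes contribute $O(\Lambda^{400\delta}\log\log\Lambda)$. This is $O(\log\log\LL)$ if $|t|\le K$, and $o(\log|t|)$ otherwise.
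\end{proof}

\begin{lemma}\label{weight}
For non-real primitive $\chi$ we have
\begin{equation}\label{KW}
\sqrt l\,\KK_\chi=\sum_m\frac{\tau_A(m)\bar\chi(m)}mW_\chi\Big(\frac m{Y_q}\Big),
\end{equation}
where $W_\chi(x)=0$ for $x>X/Y_q$ and, for each fixed $j\ge0$,
\begin{align}
x^jW_\chi^{(j)}(x)&\ll K^{O(\eta)}\min(1,x^{1/2-\eta}),\label{W1}\\
x^jW_\chi^{(j)}(x)&\lesssim l^{2\eta}\LL^{D-1}e^{-\delta|\log x|}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Expand $L_A$ in \eqref{Kchi} and put $s=z+w-\frac12$. This gives \eqref{KW} with
\[
W_\chi(x)=\frac{\mathfrak g(\chi)^2}{H\varphi(q)}\frac1{(2\pi i)^2}\iint\tilde\psi(z)\tilde h(1+2s-2z)\Big(\frac X{Y_q}\Big)^z\mathcal B_\chi\,x^{-s}\,dz\,ds .
\]
Letting $\Re z\to\infty$ with $w$ fixed proves the claim about the support. Derivatives only introduce polynomials in $s$. For \eqref{W1}, take $\Re z=\eta$ and $\Re s\in\{0,-\frac12+\eta\}$, and use Lemma \ref{cont}(i).

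For \eqref{W2}, take $\Re s=\pm\delta$ and move $z$ to the line $\Re z=-\delta$, using Lemma \ref{cont}(ii). Since $\chi^2$ is non-principal, the quotient of $L$-functions has no poles. By Lemma \ref{euler} it is $\lesssim(1+|z|+|s|)^{r+1}$. On the new line the zeta factors are $\lesssim(1+|z|)^D$, and $(X/Y_q)^z\ll1$ because $Y_q\ll X$. The poles of the zeta factors can be enclosed in a circle of radius $\asymp1/\LL$ on which their product is $O(\LL^D)$ and $(X/Y_q)^z\ll1$. Finally $q/\varphi(q)\lesssim1$.
\end{proof}

\subsection{Two mean values}
The first lemma gains two logarithms from the absence of the trivial character.

\begin{lemma}\label{typeII}
Let $B$ be a tuple of at most $r$ complex numbers with real parts $O(1/\LL)$, and let $\|B\|$ be their largest modulus. For $M\le K^4$ put
\[
S_M(\chi;B)=\sum_m\frac{\tau_B(m)\chi(m)}m\Phi\Big(\frac mM\Big).
\]
Then
\[
\sum_{1<q^2\le MK^{-\kappa}}\ \sumprim|S_M(\chi;B)|^2\lesssim(1+\|B\|)^{2r}\LL^{-2}.
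\]
\end{lemma}

\begin{proof}
Let $P=K^{\delta^2}$. Write $m=uv$, where the prime factors of $u$ are at most $P$ and those of $v$ exceed $P$, and insert $\sum_U\Phi(u/U)=1$. Note that $\tau_B(m)\ll\tau_r(m)$ in our range.

The terms with $U>K^{\kappa/2}$ form a single polynomial supported on $m\asymp M$. By the large sieve and Rankin's trick, the sum of its squared moduli is
\[
\ll\sum_{m\le2M}\frac{\tau_r(m)^2}m\Big(\frac{u}{K^{\kappa/2}}\Big)^{1/\log P}\ll\LL^{O(1)}e^{-\kappa(\log\LL)^2/2}\ll\LL^{-2}.
\]

Now fix $U\le K^{\kappa/2}$. Restrict $v$ to $[M/4U,4M/U]$, as we may, and separate $u$ from $v$ by writing $\Phi(uv/M)=\frac1{2\pi}\int\tilde\Phi(it)(uv/M)^{-it}dt$. By Lemma \ref{euler}, the sum over $u$ is
\begin{multline}\label{usum}
\frac1{2\pi i}\int_{(-\delta)}\tilde\Phi(s)U^s\prod_{\beta\in B}\prod_{p\le P}\Big(1-\frac{\chi(p)}{p^{1+s+it+\beta}}\Big)^{-1}ds\\
\lesssim U^{-\delta}(1+|t|+\|B\|)^r .
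\end{multline}

For the sum over $v$ we use the sifted large sieve of Bombieri and Davenport \cite{BD}. If $a_v$ is supported on integers $v\le N$ with no prime factor up to $P$, then
\begin{equation}\label{BD}
\log P\sum_{q\le Q}\ \sumprim\Big|\sum_va_v\chi(v)\Big|^2\le(N+Q^2P^2)\sum_v|a_v|^2 .
\end{equation}
Indeed, by \eqref{gauss}, a character of conductor $q$ occurs with weight $q/\varphi(qd)$ in the additive large sieve at each modulus $qd$ with $d\le P$ squarefree and prime to $q$. These weights add up to at least $\log P$.

We apply \eqref{BD} with $N=4M/U$, $Q^2=MK^{-\kappa}$ and $a_v=\tau_B(v)v^{-1-it}$. Then $Q^2P^2\le N$. Shiu's bound \cite{Sh} gives
\[
\sum_v|a_v|^2\ll\frac1{N\log N}\Big(\frac{\log N}{\log P}\Big)^{r^2}\lesssim\frac1{N\LL}.
\]
Thus the sums over $v$ have $\ell^2$-norm $\lesssim\LL^{-1}$ over our characters. Combine this with \eqref{usum} by Minkowski's inequality. The lemma follows, since $\sum_UU^{-\delta}\ll\delta^{-1}$.
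\end{proof}

The second lemma treats products that cannot be split into two long factors.

\begin{lemma}\label{three}
Fix $0<\gamma\le\frac1{216}$, and put $\vartheta=\frac{17}{36}-\gamma$ and $T=Z^\vartheta$. Suppose that $N_i\ge1$, that $N_1\cdots N_r\le Z$, and that
\begin{equation}\label{unbal}
\min\Big(\prod_{i\in I}N_i,\prod_{i\notin I}N_i\Big)\le T\quad\text{for every }I\subset\{1,\dots,r\}.
\end{equation}
Let $P_i(\chi)=\sum_n\chi(n)n^{-1/2-it}\Phi_i(n/N_i)$, where $|t|\le Z^\eta$, and $\Phi_i$ is supported in $[\frac12,2]$ with $\Phi_i^{(j)}\ll_j1$. Then
\[
\sum_{1<q^2\le T}\ \sumprim|P_1(\chi)\cdots P_r(\chi)|\ll Z^{1/2-\gamma+O(\eta)}.
\]
\end{lemma}

\begin{proof}
We first shorten the long factors. If $N_i>T^{1/4}$, express $P_i$ as an integral of $L(s,\chi)$ along the critical line and apply the approximate functional equation. Separate the variables in its weight and conjugate the dual sum. This gives
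\[
P_i(\chi)\ll Z^{-10r}+Z^{O(\eta)}\int_{|u|\le3Z^\eta}\Big|\sum_{n\le T^{1/4}Z^{2\eta}}\frac{\chi(n)}{n^{1/2+\eta+iu}}\Big|\,du .
\]
We replace each such $P_i$ by the inner sum, with $u$ fixed. The $i$-th factor then has length $\ll Z^{y_i+2\eta}$, where $y_i=\min(\log N_i/\log Z,\vartheta/4)$.

Next we group the factors. At most eight of the $y_i$ exceed $\frac19$. Divide these into two groups of at most four, so that each group has sum at most $\vartheta$. Add the other $y_i$ to the first group, one at a time, as long as its sum stays at most $\vartheta$. If they are all used, Cauchy's inequality and the large sieve give the bound $Z^{\vartheta+O(\eta)}$, which suffices.

Otherwise, set aside the first factor that does not fit, and put all the remaining ones in the second group. By \eqref{unbal} that group has sum at most $\vartheta$. Our product is now $F_0F_1F_2$, where $F_0$ is the factor set aside and $F_j$ has length $\ll Z^{\xi_j+O(\eta)}$, with
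\[
\xi_0\le\tfrac19,\qquad\xi_1,\xi_2\le\vartheta,\qquad\xi_0+\xi_1+\xi_2\le1 .
\]
Since $\frac19<\frac\vartheta4$, the factor $F_0$ is one of the original smooth sums.

Characters for which some $|F_j|<Z^{-10}$ are negligible. After a dyadic subdivision, it suffices to consider a set of $Z^\rho$ characters on which $|F_j|\asymp Z^{v_j}$ for $j=0,1,2$. We must show that
\[
\Sigma:=\rho+v_0+v_1+v_2\le\tfrac12-\gamma .
\]
Here and for the rest of the proof we omit terms $O(\eta)$.

Suppose that a polynomial $\sum_{n\le Z^\xi}a_n\chi(n)n^{-1/2}$ with divisor-bounded coefficients has size $Z^v$ on this set. The large sieve and Huxley's large values theorem \cite[Theorems 7.13 and 9.18]{IK} give, respectively,
\begin{equation}\label{LV}
\rho\le\max(\xi,\vartheta)-2v,\qquad\rho\le\max(\xi-2v,\ \vartheta+\xi-6v).
\end{equation}
The first bound, applied to $F_1$ and $F_2$, gives $\Sigma\le\vartheta+v_0$. So we may assume that $v_0>\frac1{36}$.

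By \eqref{QRH} and Littlewood's argument, $L(s,\chi)\ll(q(|s|+2))^\eta$ for $\Re s\ge\frac78+\eta$. Hence $v_0\le\frac38\xi_0$, and so $\xi_0>\frac2{27}$. The second bound in \eqref{LV}, applied to $F_0^4$, gives
\begin{equation}\label{fourth}
\rho\le\max(4\xi_0-8v_0,\ \vartheta+4\xi_0-24v_0).
\end{equation}
Applied to $F_j$ for $j=1,2$, it shows that at least one of the following holds:
\[
\text{(a)}\quad v_j\le\frac{\xi_j-\rho}2,\qquad\qquad\text{(b)}\quad v_j\le\frac{\vartheta+\xi_j-\rho}6 .
\]

If (a) holds for both indices, then
\[
\Sigma\le\frac{\xi_1+\xi_2}2+v_0\le\frac12-\frac{\xi_0}8\le\frac12-\frac1{108}.
\]

If (b) holds for both, then $\Sigma\le\frac23\rho+v_0+\frac\vartheta3+\frac{1-\xi_0}6$. Using \eqref{fourth}, $\xi_0\le\frac19$ and $v_0>\frac1{36}$, we get
\[
\Sigma\le\frac16+\frac52\xi_0+\max\Big(\frac\vartheta3-\frac{13}3v_0,\ \vartheta-15v_0\Big)\le\max\Big(\frac{13}{27},\ \vartheta+\frac1{36}\Big).
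\]

In the remaining case, say (a) holds for $j=1$ and (b) for $j=2$. Since $\frac{\xi_1}2+\frac{\xi_2}6\le\frac\vartheta3+\frac{1-\xi_0}6$, we have $\Sigma\le\frac\rho3+v_0+\frac\vartheta2+\frac{1-\xi_0}6$. By \eqref{fourth},
\[
\Sigma\le\frac16+\frac76\xi_0+\max\Big(\frac\vartheta2-\frac53v_0,\ \frac56\vartheta-7v_0\Big)\le\frac{107}{216}.
\]
In every case $\Sigma\le\frac12-\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Take a smooth $\omega$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\omega(x-j)=1$. Open $\tau_A(m)$ in \eqref{KW} as a sum over $n_1\cdots n_r=m$, and insert the weights
\begin{equation}\label{cell}
\prod_{i=1}^r\omega\Big(\frac{\log n_i}{\kappa\LL}-j_i\Big).
\end{equation}
This divides the sum into $O(1)$ \emph{cells}. Within a cell, each $n_i$ varies by a factor of at most $K^{2\kappa}$.

Let $Q<q\le2Q$, with $Q$ dyadic. Call a cell \emph{balanced for $Q$} if there is a set $I$ such that, throughout the cell,
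\[
m_1=\prod_{i\in I}n_i\ge Q^2K^{2\kappa}\quad\text{and}\quad m_2=\prod_{i\notin I}n_i\ge Q^2K^{2\kappa}.
\]

\smallskip\noindent\emph{Unbalanced cells.}
Fix $Q$ and a cell which is not balanced for it. Insert the weights $\prod_i\Phi(n_i/N_i)$, and put $N=N_1\cdots N_r$ and $Z=\max(N,Y_Q)$. For the non-zero terms we have $K^\eps\ll Z\ll X$. By \eqref{QY} with $\theta=\frac{19}{36}$, we have $Q^2\ll Z^{17/36}K^{-\eps}$. Hence the minimum in \eqref{unbal} is at most
\[
Q^2K^{(2r+3)\kappa}=Q^2K^{\eps/3}\le Z^{17/36-\eps/8}.
\]
The same bound holds for $q^2$.

Multiply $W_\chi(m/Y_q)$ by a redundant smooth cutoff to $m\asymp N$, and apply Mellin inversion. By \eqref{W1}, the transform at $it$ is
\[
\ll K^{O(\eta)}(N/Z)^{1/2}(1+|t|)^{-J}
\]
for any fixed $J$, uniformly in $\chi$. So this part of \eqref{KW} is
\[
\ll K^{O(\eta)}Z^{-1/2}\int_{\mathbb R}|P_1(\bar\chi)\cdots P_r(\bar\chi)|\frac{dt}{(1+|t|)^J},
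\]
with $P_i$ as in Lemma \ref{three}. The shifts and the weights \eqref{cell} have been absorbed in the $\Phi_i$. The range $|t|>Z^\eta$ is negligible. By Lemma \ref{three} with $\gamma=\eps/8$, the sum over $q$ and $\chi$ is $\ll K^{-\eps^2/8+O(\eta)}$. There are only $O(\LL^{r+1})$ choices of $Q,N_1,\dots,N_r$, so the total is acceptable.

\smallskip\noindent\emph{Balanced cells.}
Fix a cell and a set $I$. We treat together all $Q$ for which this $I$ shows that the cell is balanced. Insert the weights $\Phi(m_1/M_1)\Phi(m_2/M_2)$. Only the terms with $q^2K^\kappa\le M_1,M_2\le2X$ are non-zero, and we retain just these.

Apply Mellin inversion to $W_\chi$ as before, now using \eqref{W2}. Then apply Fourier inversion to each factor of \eqref{cell}, with $\omega(x)=\int\hat\omega(u)e^{iux}du$. The effect is to replace each shift $\alpha_j$ by $\alpha_j+it-iu_j/(\kappa\LL)$. Let $B_1$ and $B_2$ be the tuples of new shifts with indices in $I$ and outside $I$, respectively. They do not depend on $\chi$. The contribution of the cell to \eqref{KW} is
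\begin{multline*}
\lesssim l^{2\eta}\LL^{D-1}\int_{\mathbb R^{r+1}}\sum_{M_1,M_2}e^{-\delta|\log(M_1M_2/Y_q)|}\\
\times|S_{M_1}(\bar\chi;B_1)S_{M_2}(\bar\chi;B_2)|\,\frac{\prod_j|\hat\omega(u_j)|}{(1+|t|)^J}\,d\mathbf u\,dt .
\end{multline*}
Use $|S_{M_1}S_{M_2}|\le|S_{M_1}|^2+|S_{M_2}|^2$. For fixed $q$ and $M_1$, the exponential factor sums over $M_2$ to $O(\delta^{-1})$, and likewise with $M_1$ and $M_2$ exchanged. We can then sum over all $q$ and $\chi$ at once by Lemma \ref{typeII}, and finally over the $O(\LL)$ values of the remaining dyadic parameter. The total is
\[
\lesssim l^{2\eta}\LL^{D-1}\cdot\LL\cdot\LL^{-2}=l^{2\eta}\LL^{D-2}.
\]
Dividing by $\sqrt l$ and recalling \eqref{reduction} proves the theorem. \qed

\section{The poles and the 1-swap terms}\label{S6}

We now evaluate $\KK_1$, which establishes \eqref{reduction}. In \eqref{Kchi}, move $z$ to the line $\Re z=\frac12+\eta$, and then move $w$ to the line $\Re w=-\frac12$. As in \eqref{shifted}, the new integral is $\ll K^{O(\eta)}\sqrt{Xl}/K^2$, because $\zeta$ has polynomial growth. The poles crossed contribute
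\begin{equation}\label{polar}
\frac1{(2\pi i)^2}\int_{(1/2+\eta)}\tilde\psi(z)X^z\oint\frac{\tilde h(2w)}H\Big(\frac K{4\pi}\Big)^{2w-1}\mathcal F_1(z,w)\,dw\,dz,
\end{equation}
where the inner contour is $|z+w-\frac12|=\eta/2$. On this circle $\Re w<0$ and $\mathcal F_1\ll l^{3\eta}$, uniformly in the shifts. Comparing the sum over $k$ with an integral gives
\[
\frac{\tilde h(2w)}H\Big(\frac K{4\pi}\Big)^{2w-1}=\Big\langle\Big(\frac k{4\pi}\Big)^{2w-1}\Big\rangle+O\Big(\frac{1+|w|}{K^2}\Big).
\]
Substituting this in \eqref{polar} costs $O(K^{O(\eta)}\sqrt X/K^2)$. By Lemma \ref{cont}(i), we may then move $z$ to the line $\Re z=\eps$.

By continuity we may take the shifts to be distinct, and by symmetry it remains to prove that
\begin{equation}\label{residue}
\res_{w=1/2-z-\alpha_1}\mathcal F_1(z,w)=G_{\{-\alpha_1-z,\ \alpha_2+z,\dots,\alpha_r+z\}}(l).
\end{equation}
This identity is due to Conrey and Fazzari \cite[Section 5]{CF}. Lemma \ref{local} gives a short proof.

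At the pole we have $x_1y=1/p$, and so
\[
1-\frac1{py^2}=1-\frac{x_1}y,\qquad\frac1{(p-1)y^2}=\frac{x_1/y}{1-x_1y}.
\]
The polynomial identity
\[
\Big(1-\frac{x_1}y\Big)(1-x_1y)+\frac{x_1}y(1-U_1y+y^2)=1-U_1x_1+x_1^2
\]
therefore says that
\[
C(x_1)\Big[\Big(1-\frac1{py^2}\Big)C(y)+\frac1{(p-1)y^2}\Big]=\frac{C(y)}{1-1/p}.
\]
Multiplying by $U_\nu\prod_{i\ge2}C(x_i)$ and integrating, we obtain $(1-\frac1p)\mathcal F_p=I_\nu(x_2,\dots,x_r,y)$. Thus the residue is
\[
\prod_{i\ge2}\zeta(1+\alpha_i-\alpha_1)\prod_p\Big(I_\nu(x_2,\dots,x_r,y)\prod_{i\ge2}(1-x_iy)\Big),
\]
with $y=p^{-1/2+z+\alpha_1}$. The product over $p$ converges absolutely, and the whole expression is the continuation of \eqref{G} to the swapped set of shifts. This proves \eqref{residue}, and with it \eqref{reduction}. \qed

\begin{re}\label{size}
Take $l=1$, zero shifts, $r\ge3$ and $K^{2+\eps}\le X\le K^4$. Lemma \ref{cont}(ii) with $q=1$, and a shift of contour past $z=0$, show that the leading part of $R_A(1,X)$ is
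\[
a_r\tilde\psi(0)\res_{z=0}\frac{X^z}{(2z)^D}\Big(1+\res_{s=0}\frac{K^{2s-2z}(2z-s)^r}{s^r(2z-2s)}\Big),
\]
where $a_r=\prod_p(1-\frac1p)^DI_0(p^{-1/2},\dots,p^{-1/2})>0$. The two summands come from the 0-swap and the 1-swaps. Each residue is a non-zero homogeneous polynomial of degree $D-1$ in $\log X$ and $\log K$.
\end{re}

\section{From the error term to the Lindel\"of hypothesis}\label{S7}

We prove Theorem \ref{thm4} by letting $K$ vary with $l$ and averaging over $l$, which isolates a single character. Let $\chi$ be primitive modulo $q>1$, and put
\[
\mathcal T(X,Y)=\sum_mb(m)\bar\chi(m)h\big(\sqrt{m/Y}\big).
\]
This vanishes unless $1\ll Y\ll X$, which we assume. Let $L$ be a large constant multiple of $(qX)^{20}$. For $L<l\le2L$ choose $K=4\pi\sqrt{lY}/q$, so that $Xl\le K^3$. The term of $S(m,l;c)$ coming from the trivial character is $c_c(m)c_c(l)/\varphi(c)$. So \eqref{CFbound}, \eqref{KK} and \eqref{reduction} give
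\[
\sum_mb(m)\sum_c\frac1c\Big(S(m,l;c)-\frac{c_c(m)c_c(l)}{\varphi(c)}\Big)h\Big(\frac qc\sqrt{\frac mY}\Big)\ll(qX)^\eps q\sqrt{\frac XY}.
\]
The weight $h$ no longer depends on $l$.

Multiply by $\chi(l)$ and average over $l$. The Fourier expansion of $\chi$ involves only reduced fractions with denominator $q$. Hence the mean of $\chi(l)$ times the bracket, over a full period, is $\mathbf 1_{c=q}\,\mathfrak g(\chi)^2\bar\chi(m)/q$. Incomplete periods change this by $O(qc^2/L)$, which is negligible since $c\ll q\sqrt X$. We conclude that
\begin{equation}\label{Tbound}
\mathcal T(X,Y)\ll(qX)^\eps q^2\sqrt{X/Y}.
\end{equation}

Fix a large real number $z$. For large $\Re w$, Mellin transformation gives
\[
\int_0^\infty\!\!\int_0^\infty\frac{\mathcal T(X,Y)}{X^zY^w}\frac{dX}X\frac{dY}Y=2\tilde\psi(z)\tilde h(2w)\prod_p\sum_{j\ge0}I_j(x,\dots,x)y^j,
\]
where $x=p^{-1/2-z}$ and $y=\bar\chi(p)p^{-w}$. By \eqref{Tbound}, the left side is holomorphic and $O(q^{2+\eps})$ for $\Re(z+w)\ge2\eps$.

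We have $I_j(x,\dots,x)=\tau_r(p^j)x^j+O((j+1)^{2r}x^{j+2})$. In the same half-plane the Euler factor is therefore $(1-xy)^{-r}(1+O(p^{-1-2z}))$. If $z$ is large enough in terms of $r$, the Euler product continues as $L(\frac12+z+w,\bar\chi)^r$ times a function of modulus $\asymp1$. Finally take $w=\bar s_0-\frac12-z$, and choose $\psi$ and $h$ with $\tilde\psi(z)\tilde h(2w)\ne0$. Then $|L(s_0,\chi)|^r\ll q^{2+\eps}$. \qed

\end{document}
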